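\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp rates of asymptotic regularity for CAT(0)-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal constant in the quadratic rate of asymptotic regularity of Krasnoselski-Mann iterations in CAT(0)-spaces. Suppose that a nonexpansive mapping has approximate fixed points within distance $b$ of the starting point, and let $\tau_n=\sum_{k<n}\lambda_k(1-\lambda_k)$. For every sequence of steps $\lambda_k\in[0,1]$, the worst-case residual is $(1+o(1))\,b/\sqrt{e\tau_n}$ as $\tau_n\to\infty$, uniformly in the sequence. For non-decreasing steps in $[1/2,1]$ we find its exact value for every $n$. We also show that, for bounded sets in CAT(0)-spaces, the Baillon-Bruck constant $1/\sqrt\pi$ can be lowered to $1/2+o(1)$.
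\end{abstract}

\noindent{\footnotesize {\it Keywords}: metric fixed point theory, nonexpansive mappings, asymptotic regularity, Krasnoselski-Mann iteration, CAT(0)-spaces\\
{\it MSC}: 47H09, 47H10, 53C23}

\section{Introduction}

In this paper we ask how many Krasnoselski-Mann steps are needed, in the worst case, to reach an $\eps$-fixed point of a nonexpansive mapping in a CAT(0)-space. We answer this up to a factor $1+o(1)$ for all step sequences, and exactly for a class that contains Krasnoselski's original iteration.

Let $(X,\rho)$ be a CAT(0)-space, $C\subseteq X$ a nonempty convex set, and $T:C\to C$ {\em nonexpansive}, that is, $\rho(Tv,Tw)\le\rho(v,w)$. Write $(1-t)v\oplus tw$ for the point of the geodesic $[v,w]$ at distance $t\rho(v,w)$ from $v$. Given $x\in C$ and $(\lambda_n)$ in $[0,1]$, the {\em Krasnoselski-Mann iteration} is
\[
x_0:=x,\qquad x_{n+1}:=(1-\lambda_n)x_n\oplus\lambda_nTx_n .
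\]
We put
\[
\sigma_k:=\lambda_k(1-\lambda_k),\qquad \tau_n:=\sum_{k<n}\sigma_k ,
\]
and consider the following hypothesis on a number $b>0$:
\begin{equation}\label{H}
\forall\delta>0\ \exists y\in C\ \big(\rho(x,y)\le b\ \text{ and }\ \rho(y,Ty)<\delta\big).
\end{equation}
It holds, for instance, if $T$ has a fixed point within distance $b$ of $x$.

Groetsch \cite{Gro} proved that $\rho(x_n,Tx_n)\to0$ in uniformly convex normed spaces, provided that $T$ has a fixed point and $\tau_n\to\infty$. Kohlenbach \cite{Koh} gave an explicit rate under (\ref{H}), and Leu\c stean \cite{Leu} carried this over to uniformly convex hyperbolic spaces. For CAT(0)-spaces, the main theorem of \cite{Leu} and the remarks following it yield the next result.

\begin{theorem}[\cite{Leu}]\label{old}
Assume (\ref{H}), and let $\theta:\N\to\N$ satisfy $\sum_{k=0}^{\theta(N)}\sigma_k\ge N$ for all $N$. Then $\rho(x_n,Tx_n)\le\eps$ for all $n\ge\theta(\lceil4(b+1)^2/\eps^2\rceil)$.
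\end{theorem}

Two better estimates are known. The first is
\begin{equation}\label{vaisman}
\rho(x_n,Tx_n)^2\le b^2/\tau_n .
\end{equation}
It is due to Vaisman in Hilbert spaces (see \cite[Section 3.2]{CSV}), and the proof works in CAT(0)-spaces. The second concerns sets of finite diameter $d_C$:
\begin{equation}\label{BB}
\rho(x_n,Tx_n)^2\le d_C^2/(\pi\tau_n).
\end{equation}
In normed spaces this was proved by Baillon and Bruck \cite{BB} for constant steps and by Cominetti, Soto and Vaisman \cite{CSV} in general. There the constant is optimal, by Bravo and Cominetti \cite{BC}. Foglia and Colao \cite{FC} extended (\ref{BB}) to complete CAT(0)-spaces, noting that convexity of the metric suffices. Thus uniform convexity is not needed for a quadratic rate (see Remark \ref{hyp}). What remains open is the constant.

For fixed $(\lambda_k)$ and $n$, let
\[
\Gamma_n:=\sup\ \rho(x_n,Tx_n)^2/b^2,
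\]
the supremum being over all CAT(0)-spaces and all $C,T,x,b$ satisfying (\ref{H}). Rotations of the Euclidean plane give a well-known lower bound (see, e.g., \cite[Section 4.1]{TCS}):
\[
\Gamma_n\ge\max_{0\le u\le4}G_n(u),\qquad G_n(u):=u\prod_{k<n}(1-u\sigma_k).
\]
Matching upper bounds were obtained in Hilbert spaces by semidefinite programming: by Lieder \cite{Lie} for constant steps $\lambda\ge1/2$, and by Gu and Yang \cite{GY} for the proximal point algorithm, which corresponds to $\lambda=1/2$.

Our main result, Theorem \ref{main}, says that for all step sequences
\[
\Gamma_n=\frac{1+O(\tau_n^{-1/3}\log\tau_n)}{e\tau_n},
\]
and that $\Gamma_n=\max G_n$ for non-decreasing steps in $[1/2,1]$. Hence the argument $4(b+1)^2/\eps^2$ of $\theta$ in Theorem \ref{old} can be replaced by $(1+o(1))\,b^2/(e\eps^2)$, and the constant $1/e$ cannot be lowered for any sequence with $\tau_n\to\infty$. We know of no published proof of the upper bound for arbitrary steps even in Hilbert spaces. We also improve (\ref{BB}) whenever $\tau_n\ge5$ (Theorem \ref{diam}). The table compares the bounds on $\rho(x_n,Tx_n)^2$ in CAT(0)-spaces.

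\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
steps & earlier bound & present paper\\
\hline
arbitrary & $b^2/\tau_n$ & $(1+o(1))\,b^2/(e\tau_n)$, sharp\\
\hline
non-decreasing & $b^2/\tau_n$ & $(1+1/\tau_n)\,b^2/(e\tau_n)$\\
\hline
non-decreasing, $\ge1/2$ & $b^2/\tau_n$ & $b^2\max G_n$, exact\\
\hline
arbitrary, $C$ bounded & $d_C^2/(\pi\tau_n)$ & $d_C^2/(4\tau_n-\sqrt{\pi\tau_n})$\\
\hline
\end{tabular}
\end{center}

For monotone steps we compare only consecutive iterates with each other and with a fixed point, as in \cite{GY}. For arbitrary steps we compare $x_n$ with its whole past, using two tools. The first is a discrete heat inequality for squared distances. It rests on the random walk of \cite{CSV}, but has an additional negative term that comes from the curvature condition. The second is a chord estimate in the spirit of Gromov's Wirtinger inequalities \cite{Gr}.

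\section{CAT(0)-spaces}

We refer to \cite{BH} for the basic theory. Call $F:C\to\R$ {\em $\mu$-convex} if
\[
F((1-t)v\oplus tw)\le(1-t)F(v)+tF(w)-\mu t(1-t)\rho(v,w)^2
\]
for all $v,w\in C$ and $t\in[0,1]$. The CAT(0) inequality says that every function $\rho(\cdot,z)^2$ is $1$-convex.

The first lemma is a form of the weighted quadruple inequality of Gromov and Sturm \cite{Gr,St}. Fix $p\in X$, write $|v|:=\rho(v,p)$, and for $0<\alpha<\pi$ put
\[
A_\alpha(v,w):=\frac{\rho(v,w)^2}{\sin\alpha}-\tan\frac\alpha2\,\big(|v|^2+|w|^2\big).
\]

\begin{lemma}\label{action}
If $\alpha,\beta>0$ and $\alpha+\beta<\pi$, then for all $v,w,z\in X$,
\[A_{\alpha+\beta}(v,z)\le A_\alpha(v,w)+A_\beta(w,z).\]
\end{lemma}
\begin{proof}
Let $P:=\tan(\alpha/2)$, $Q:=\tan(\beta/2)$, and
\[
t:=\frac{\sin(\alpha+\beta)}{\sin\alpha+\sin\beta}=\frac{1-PQ}{1+PQ}\in(0,1),\qquad m:=(1-t)p\oplus tw .
\]
The triangle and Cauchy-Schwarz inequalities give
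\[
\frac{\rho(v,z)^2}{\sin\alpha+\sin\beta}\le\frac{\rho(v,m)^2}{\sin\alpha}+\frac{\rho(m,z)^2}{\sin\beta}.
\]
Insert $\rho(v,m)^2\le t\rho(v,w)^2+(1-t)|v|^2-t(1-t)|w|^2$ and its analogue for $z$, and divide by $t$. The claim follows from the identities
\begin{gather*}
\frac{1-t}{t\sin\alpha}=\tan\frac{\alpha+\beta}2-P,\qquad
\frac{1-t}{t\sin\beta}=\tan\frac{\alpha+\beta}2-Q,\\
(1-t)\Big(\frac1{\sin\alpha}+\frac1{\sin\beta}\Big)=P+Q.\qedhere
\end{gather*}
\end{proof}

Let $\angle_z$ be the Alexandrov angle at $z$. Put $\langle v,w\rangle_z:=\rho(z,v)\rho(z,w)\cos\angle_z(v,w)$, with value $0$ if $z\in\{v,w\}$. Angles are at most their comparison angles, so
\begin{equation}\label{cos}
2\langle v,w\rangle_z\ge\rho(z,v)^2+\rho(z,w)^2-\rho(v,w)^2 .
\end{equation}

\begin{lemma}\label{angles}
Let $z=(1-\lambda)v\oplus\lambda y$ with $0<\lambda<1$. For all $w,p\in X$ and $\beta,\gamma\ge0$,
\[
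\rho(z,w)^2+\beta^2\rho(v,y)^2+\gamma^2\rho(z,p)^2\ge
\frac{2\beta}{1-\lambda}\langle y,w\rangle_z+2\gamma\langle w,p\rangle_z+\frac{2\beta\gamma}{\lambda}\langle p,v\rangle_z .
\]
\end{lemma}
\begin{proof}
Put $U:=\rho(z,w)$, $V:=\beta\rho(v,y)$ and $W:=\gamma\rho(z,p)$. If one of these is zero, the claim follows from $2st\le s^2+t^2$. Otherwise it reads
\[
U^2+V^2+W^2\ge2UV\cos\varphi_1+2UW\cos\varphi_2+2VW\cos\varphi_3,
\]
where $\varphi_1=\angle_z(y,w)$, $\varphi_2=\angle_z(w,p)$ and $\varphi_3=\angle_z(p,v)$. The triangle inequality for angles gives $\varphi_1+\varphi_2+\varphi_3\ge\angle_z(y,v)=\pi$. Decreasing the angles increases the right side, so we may assume that their sum is $\pi$. The difference of the two sides is then
\[(U-V\cos\varphi_1-W\cos\varphi_2)^2+(V\sin\varphi_1-W\sin\varphi_2)^2.\qedhere\]
\end{proof}

\begin{lemma}\label{ultra}
In bounding $\rho(x_n,Tx_n)$ under (\ref{H}), we may assume that $T$ has a fixed point $p$ with $\rho(x,p)\le b$.
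\end{lemma}
\begin{proof}
The ultralimit of the constant sequence of pointed spaces $(C,x)$ is a CAT(0)-space \cite[II.3.10]{BH} containing $C$ isometrically. The mapping $T$ extends to it nonexpansively, and the iterates do not change. The points given by (\ref{H}) for $\delta=1,1/2,1/3,\dots$ define the required fixed point.
\end{proof}

\section{Technical results}

We write $c_k:=\rho(x_k,Tx_k)^2$ and, when $p$ is a given fixed point of $T$, $a_k:=\rho(x_k,p)^2$. A step with $\lambda_k=0$ changes nothing, so we assume that all $\lambda_k>0$. The following facts are standard; they imply (\ref{vaisman}).

\begin{lemma}\label{basic}
We have $c_{k+1}\le c_k$, $c_k\le4a_k$ and $a_{k+1}\le a_k-\sigma_kc_k$. In particular, $(\tau_n-\tau_m)c_n\le a_m$ for $m\le n$.
\end{lemma}
\begin{proof}
First, $\sqrt{c_{k+1}}\le\rho(x_{k+1},Tx_k)+\rho(x_k,x_{k+1})=\sqrt{c_k}$. The next two claims follow from $\rho(Tx_k,p)^2\le a_k$, by the triangle inequality and by $1$-convexity. Summing gives the last one.
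\end{proof}

For a sequence $E(0),E(1),\dots$ put $\Delta E(j):=E(j+1)-2E(j)+E(j-1)$.

\begin{lemma}[Heat inequality]\label{heat}
Put $F_k^0:=\rho(\cdot,x_k)^2$ and $\mu_k^0:=1$ for $k\ge0$. For $j\ge1$, let $F_0^j:C\to\R$ be $\mu_0^j$-convex with $F_0^{j-1}\circ T\le F_0^j$, and define
\[
F_{k+1}^j:=(1-\lambda_k)F_k^j+\lambda_kF_k^{j-1}-\sigma_kc_k,\qquad
\mu_{k+1}^j:=(1-\lambda_k)\mu_k^j+\lambda_k\mu_k^{j-1}.
\]
Then $E_k(j):=F_k^j(x_k)$ satisfies $E_k(0)=0$, $E_k(1)\ge c_k$, $E_k(j)\ge0$, and
\begin{equation}\label{heateq}
E_{k+1}(j)\le E_k(j)+\sigma_k\big(\Delta E_k(j)-(1+\mu_{k+1}^j)c_k\big)\qquad(j\ge1).
\end{equation}
\end{lemma}
\begin{proof}
Clearly $F_k^j$ is $\mu_k^j$-convex. We show by induction on $k$ that $F_k^{j-1}\circ T\le F_k^j$. For $j\ge2$ the induction step is immediate from the recursion. For $j=1$,
\begin{align*}
F_{k+1}^0(Tw)&\le(1-\lambda_k)\rho(Tw,x_k)^2+\lambda_k\rho(Tw,Tx_k)^2-\sigma_kc_k\\
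&\le(1-\lambda_k)F_k^1(w)+\lambda_kF_k^0(w)-\sigma_kc_k=F_{k+1}^1(w).
\end{align*}
It follows that $E_k(j)\ge\rho(T^jx_k,x_k)^2$, and that
\begin{align*}
F_{k+1}^j(x_k)&=(1-\lambda_k)E_k(j)+\lambda_kE_k(j-1)-\sigma_kc_k,\\
F_{k+1}^j(Tx_k)&\le(1-\lambda_k)E_k(j+1)+\lambda_kE_k(j)-\sigma_kc_k .
\end{align*}
Now apply the $\mu_{k+1}^j$-convexity of $F_{k+1}^j$ on $[x_k,Tx_k]$.
\end{proof}

From here to the end of the section, $p$ is a fixed point of $T$. It is convenient to give the iteration an infinite past. Glue a half-line to $X$ at $x_0$; the result is again CAT(0) \cite[II.11.1]{BH}. For $j\ge1$, let $x_{-j}$ be the point of the half-line at distance $j\sqrt{c_0}$ from $x_0$, and put
\[
\lambda_{-j}:=1,\qquad c_{-j}:=c_0,\qquad a_{-j}:=\rho(x_{-j},p)^2=(\sqrt{a_0}+j\sqrt{c_0})^2 .
\]
We never apply $T$ to these points. Now $(a_j)$ and $(c_j)$ are non-increasing on $\Z$, and $\rho(x_j,x_{j+1})^2=\lambda_j^2c_j$ for all $j\in\Z$. For $i\le k$ put $L_{ik}:=\sum_{i\le j<k}\lambda_j$.

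\begin{lemma}[Chord estimate]\label{chord}
Let $0<u\le1$ and $f_j:=2c_j+ua_j$. If $i<k$ and $ua_k\le c_k$, then, with $L:=L_{ik}$,
\[
\rho(x_i,x_k)^2\le c_k\Big((1+u)L^2-\frac{uL^4}{12}+\frac{u^2L^6}{100}\Big)+L^2(f_i-f_k).
\]
\end{lemma}
\begin{proof}
Let $\omega:=\sqrt u$ and $\alpha:=\omega L$. If $\alpha\ge\pi$, the factor of $c_k$ is at least $L^2$, and the claim follows from $\rho(x_i,x_k)^2\le L^2c_i$.

Let $\alpha<\pi$. On $(0,1]$ we have $s/\sin s\le1+s^2$ and $\tan(s/2)\ge s/2$. So for $i\le j<k$,
\[
A_{\omega\lambda_j}(x_j,x_{j+1})\le\omega\lambda_j\Big(\frac{(1+u)c_i}{u}-a_k\Big).
\]
Add these inequalities by means of Lemma \ref{action} and multiply by $\sin\alpha$:
\[
\rho(x_i,x_k)^2\le(2-2\cos\alpha-\alpha\sin\alpha)a_k+(1-\cos\alpha)(a_i-a_k)+\frac{\alpha\sin\alpha}{u}(1+u)c_i .
\]
The coefficient of $a_k$ in the first term is $\sin\alpha\,(2\tan(\alpha/2)-\alpha)\ge0$, so there we may replace $a_k$ by $c_k/u$. Moreover, $(1+u)c_i\le c_k+uc_k+2(c_i-c_k)$. Hence
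\[
\rho(x_i,x_k)^2\le\frac{2-2\cos\alpha}{u}\,c_k+L^2\big(uc_k+f_i-f_k\big).
\]
Finally, $2-2\cos\alpha\le\alpha^2-\alpha^4/12+\alpha^6/360$.
\end{proof}

If $c_k\ge ua_k$, then by Lemma \ref{basic} the sequence $a_k$ decays like $e^{-u\tau_k}$. The next lemma shows that $c_k$ must do the same, up to a small error.

\begin{lemma}[Main technical lemma]\label{decay}
There is an absolute constant $K_0$ with the following property. If $0<u\le1/8$ and $ua_k\le c_k$ for $0\le k\le n$, then
\[
c_n\le\big(e^{-u\tau_n}+K_0u^{1/3}\log(1/u)\big)c_0 .
\]
\end{lemma}
\begin{proof}
Put $\delta:=u^{1/3}\le1/2$ and $\kappa:=\delta^2/(1-\delta)$. All implied constants are absolute.

\smallskip\noindent{\em Step 1: a substitute for $c_k$.}
Apply Lemma \ref{heat} with
\[F_0^j:=\rho(\cdot,x_{-j})^2=(\rho(\cdot,x_0)+j\sqrt{c_0})^2,\qquad\mu_0^j:=1.\]
Its hypothesis holds because $\rho(Tw,x_0)\le\rho(w,x_0)+\sqrt{c_0}$. All $\mu_k^j$ equal $1$. Put
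\[
\Psi_k:=\sum_{j\ge1}\delta(1-\delta)^{j-1}F_k^j,\qquad M_k:=\Psi_k(x_k),\qquad q_k:=\frac{\delta^2}{2-\delta}M_k .
\]
The series converges, since its terms $F_k^j(w)$ grow at most quadratically in $j$. We have $q_k\ge0$ and $q_0=c_0$. Shifting indices gives
\[
\sum_{j\ge1}\delta(1-\delta)^{j-1}\Delta E_k(j)=\frac{\delta^2M_k-\delta E_k(1)}{1-\delta}.
\]
Thus (\ref{heateq}) and $E_k(1)\ge c_k$ yield
\begin{equation}\label{q}
q_{k+1}\le q_k+\kappa\sigma_k(q_k-c_k).
\end{equation}

\smallskip\noindent{\em Step 2: an upper bound for $q_k$.}
The recursion for $F_k^j$ gives $\Psi_{k+1}=(1-\delta\lambda_k)\Psi_k+\delta\lambda_kF_k^0-\sigma_kc_k$. Therefore
\begin{equation}\label{M}
M_k=\sum_{i<k}\pi_i^k\Big(\rho(x_i,x_k)^2-\frac{1-\lambda_i}{\delta}c_i\Big),\qquad
\pi_i^k:=\delta\lambda_i\prod_{i<l<k}(1-\delta\lambda_l),
\end{equation}
where $i$ runs over all integers below $k$, and $\sum_i\pi_i^k=1$. We claim that
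\begin{equation}\label{moments}
\ell_k:=\sum_i\pi_i^kL_{ik}=\frac1\delta,\qquad
N_k:=\sum_i\pi_i^k\Big(L_{ik}^2-\frac{1-\lambda_i}\delta\Big)=\frac{2-\delta}{\delta^2}.
\end{equation}
For $k=0$ these are the first two moments of a geometric distribution. The general case follows from
\[
\ell_{k+1}=(1-\delta\lambda_k)\ell_k+\lambda_k,\qquad
N_{k+1}=(1-\delta\lambda_k)(N_k+2\lambda_k\ell_k)+\lambda_k^2-\sigma_k .
\]

For $s\ge0$, the sum of the $\pi_i^k$ with $L_{ik}>s$ is the product of the factors $1-\delta\lambda_l$ with $l<k$ and $L_{lk}\le s$. These $\lambda_l$ add up to a number in $(s-1,s]$, so the product lies between $(1-\delta)^s$ and $e^{-\delta(s-1)}$. Integrating over $s$,
\[
\sum_i\pi_i^kL_{ik}^4\ge\frac{24(1-\delta)^4}{\delta^4},\qquad
\sum_i\pi_i^kL_{ik}^r=O(\delta^{-r})\quad(r=2,6).
\]
Insert Lemma \ref{chord} and $c_i\ge c_k$ into (\ref{M}), and use (\ref{moments}) and $u=\delta^3$. For $0\le k\le n$ we obtain
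\[
q_k\le\big(1-\delta+O(\delta^2)\big)c_k+\delta^2R_k,\qquad R_k:=\sum_{i<k}\pi_i^kL_{ik}^2(f_i-f_k)\ge0 .
\]
Dividing by $1-\delta$ and using $q_k\ge0$, we get $q_k-c_k\le-\delta q_k+O(\delta^2)(c_0+R_k)$. Since $\kappa\delta\ge u$, inequality (\ref{q}) becomes
\begin{equation}\label{qrec}
q_{k+1}\le(1-u\sigma_k)q_k+O(\delta^4)\,\sigma_k(c_0+R_k).
\end{equation}

\smallskip\noindent{\em Step 3: summing the errors.}
From $\pi_i^k\le\delta\lambda_ie^{-\delta(L_{ik}-1)}$ we get $\pi_i^kL_{ik}^2=O(\delta^{-1})\lambda_ie^{-\delta L_{ik}/2}$. Write $f_i-f_k=\sum_{i\le j<k}(f_j-f_{j+1})$ and $L_{ik}=L_{ij}+L_{jk}$. Since all steps are at most $1$, comparison with integrals gives
\[
\sum_{i\le j}\lambda_ie^{-\delta L_{ij}/2}=O(\delta^{-1}),\qquad
\sum_{k>j,\ k\ge0}\lambda_ke^{-\delta L_{jk}/2}=O(\delta^{-1})\min\{1,e^{\delta j/2}\}.
\]
Consequently
\[
\sum_{k=0}^n\lambda_kR_k=O(\delta^{-3})\Big(f_0+\sum_{j<0}e^{\delta j/2}(f_j-f_{j+1})\Big).
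\]
As $ua_0\le c_0$, we have $f_0\le3c_0$, and $f_j-f_{j+1}\le2(\sqrt u+u|j|)c_0$ for $j<0$. The last sum is therefore $O(\sqrt u/\delta+u/\delta^2)c_0=O(c_0)$. Now iterate (\ref{qrec}), using $\sigma_k\le\lambda_k$ and $\sum_{k<m}u\sigma_k\prod_{k<l<m}(1-u\sigma_l)\le1$. This gives
\begin{equation}\label{qm}
q_m\le\big(e^{-u\tau_m}+O(\delta)\big)c_0\qquad(0\le m\le n).
\end{equation}

\smallskip\noindent{\em Step 4: returning to $c_n$.}
Let $H:=2\delta^{-2}\log(1/\delta)$, so that $uH=2\delta\log(1/\delta)$. If $\tau_n<H$, then $c_n\le c_0\le(e^{-u\tau_n}+uH)c_0$, and we are done. Otherwise choose $m$ with $H\le\tau_n-\tau_m\le H+1/4$. By (\ref{q}) and $c_k\ge c_n$,
\[
q_{k+1}-c_n\le(1+\kappa\sigma_k)(q_k-c_n)\qquad(m\le k<n).
\]
We have $q_n\ge0$ and $\prod_{m\le k<n}(1+\kappa\sigma_k)\ge e^{\delta^2H/2}=1/\delta$. Hence $c_n\le q_m+\delta c_0$. The lemma follows from (\ref{qm}) and $e^{-u\tau_m}\le e^{-u\tau_n}+u(H+1/4)$.
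\end{proof}

For monotone steps we use an inequality that has no error term. Define $s_k\ge0$ by
\[a_{k+1}=a_k-\sigma_kc_k-\lambda_ks_k .\]
For a parameter $u\in(0,4]$ put $h_k:=1-u\sigma_k\ge0$ and $g_k:=c_k-ua_k$. Then
\begin{equation}\label{arec}
a_{k+1}=h_ka_k-\sigma_kg_k-\lambda_ks_k .
\end{equation}

\begin{lemma}\label{local}
For all $k\ge0$, \ $g_{k+1}+(1-\lambda_k)us_{k+1}\le h_k(g_k+us_k)$.
\end{lemma}
\begin{proof}
Write $\lambda=\lambda_k$, $h=h_k$ and $z=x_{k+1}$. For $\lambda=1$ the claim is just $c_{k+1}\le c_k$. Let $\lambda<1$. By (\ref{cos}) and $\rho(Tx_k,Tz)^2\le\lambda^2c_k$,
\begin{align*}
2\langle Tx_k,Tz\rangle_z&\ge c_{k+1}+(1-2\lambda)c_k,\\
2\langle Tz,p\rangle_z=2\langle x_{k+2},p\rangle_z/\lambda_{k+1}&\ge c_{k+1}+s_{k+1},\\
2\langle p,x_k\rangle_z/\lambda&\ge(2\lambda-1)c_k-s_k .
\end{align*}
Insert these into Lemma \ref{angles}, with $v=x_k$, $y=Tx_k$, $w=Tz$, $\beta=h$ and $\gamma=\lambda u$. After multiplying by $(1-\lambda)/\lambda$ and collecting terms, we get
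\[
c_{k+1}+(1-\lambda)us_{k+1}\le h^2c_k+\sigma_ku^2a_{k+1}+(1-\lambda)uhs_k .
\]
Subtract $ua_{k+1}$. The right side becomes $h\big(hc_k-ua_{k+1}+(1-\lambda)us_k\big)$, which equals $h(g_k+us_k)$ by the definition of $s_k$.
\end{proof}

\begin{corollary}\label{summed}
Let $n\ge1$ and $\lambda_0\le\dots\le\lambda_{n-1}$, and assume $h_k>0$ for $k<n$. Put $\gamma_k:=u\sigma_k/h_k$, $\beta_k:=\gamma_0+\dots+\gamma_k$ and $\beta_{-1}:=0$. If
\begin{equation}\label{cond}
(1-\lambda_k)\gamma_k\le\lambda_k(1-\beta_{k-1})\qquad(0\le k<n),
\end{equation}
then $\beta_{n-1}c_n+(1-\beta_{n-1})ua_n\le G_n(u)a_0$.
\end{corollary}
\begin{proof}
Let a hat on a quantity with index $k$ denote division by $h_0\cdots h_{k-1}$. Since $1/h_k=1+\gamma_k$, equation (\ref{arec}) gives
\[
u\hat a_n=ua_0-\sum_{k<n}\gamma_k\hat g_k-u\sum_{k<n}\lambda_k(1+\gamma_k)\hat s_k .
\]
By summation by parts and Lemma \ref{local},
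\[
\beta_{n-1}\hat g_n-\sum_{k<n}\gamma_k\hat g_k=\sum_{k<n}\beta_k(\hat g_{k+1}-\hat g_k)\le u\sum_{k<n}\beta_k\big(\hat s_k-(1-\lambda_k)\hat s_{k+1}\big).
\]
Add these two relations and drop the non-positive term containing $\hat s_n$:
\[
u\hat a_n+\beta_{n-1}\hat g_n\le ua_0-u\sum_{k<n}\big(\lambda_k-(1-\lambda_k)\gamma_k-\lambda_{k-1}\beta_{k-1}\big)\hat s_k .
\]
Every coefficient in the last sum is non-negative, by monotonicity and (\ref{cond}). Multiply by $h_0\cdots h_{n-1}$.
\end{proof}

\section{Main theorem}

\begin{theorem}\label{main}
There is an absolute constant $K\ge2$ such that the following hold for every sequence $(\lambda_k)$ in $[0,1]$ and every $n\ge1$.
\begin{enumerate}
\item[(i)] $\displaystyle\Gamma_n\ge\max_{0\le u\le4}G_n(u)\ge\frac1{e(\tau_n+1/4)}$.
\item[(ii)] If $\tau_n\ge2$, then $\displaystyle\Gamma_n\le\frac{1+K\tau_n^{-1/3}\log\tau_n}{e\tau_n}$.
\item[(iii)] If $\lambda_0\le\dots\le\lambda_{n-1}$ and $\tau_n>0$, then $\displaystyle\Gamma_n\le\frac{1+1/\tau_n}{e\tau_n}$.
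\item[(iv)] If $1/2\le\lambda_0\le\dots\le\lambda_{n-1}$, then $\displaystyle\Gamma_n=\max_{0\le u\le4}G_n(u)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $\tau=\tau_n$. For $\tau>0$ and $0\le u\le4$ we have
\begin{equation}\label{G}
G_n(u)\le ue^{-u\tau}\le1/(e\tau).
\end{equation}

(i) Let $T$ be multiplication by $e^{i\varphi}$ on the complex plane, with $u=2-2\cos\varphi$, and let $x=b$. Since $|1-\lambda_k+\lambda_ke^{i\varphi}|^2=1-u\sigma_k$, we get $c_n=b^2G_n(u)$. If $\tau=0$, take $u=4$. Otherwise take $u=1/(\tau+1/4)$. Then
\[
1-u\sigma_k\ge\exp\Big(-\frac{u\sigma_k}{1-u/4}\Big)=e^{-\sigma_k/\tau},
\]
so $G_n(u)\ge u/e$.

For the upper bounds we assume, by Lemma \ref{ultra}, that $p$ is a fixed point with $a_0\le b^2$.

(ii) By (\ref{vaisman}), and by choosing $K$ large, we may assume $\tau\ge40$. We may also assume $c_n>b^2/(e\tau)$, so that $a_k,c_k>0$ for $0\le k\le n$. Let
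\[u:=\min_{0\le k\le n}c_k/a_k,\]
and let the minimum be attained at $k=m$. Lemma \ref{basic} gives $a_k\le b^2e^{-u\tau_k}$ for $0\le k\le n$. Choose $l$ with $\tau/2\le\tau_l\le2\tau/3$. Then
\[
\frac{b^2}{e\tau}<c_n\le\frac{a_l}{\tau-\tau_l}\le\frac{3b^2}{\tau}e^{-u\tau/2},
\]
whence $u<5/\tau\le1/8$. Apply Lemma \ref{decay} to the iteration starting at $x_m$, with steps $\lambda_m,\lambda_{m+1},\dots$. Since $c_m=ua_m\le ub^2e^{-u\tau_m}$, we obtain
\[
c_n\le b^2\big(ue^{-u\tau}+K_0u^{4/3}\log(1/u)\big).
\]
The first term in parentheses is at most $1/(e\tau)$. The second increases with $u$ on $(0,1/8]$, so it is $O(\tau^{-4/3}\log\tau)$.

(iii) In the notation of Corollary \ref{summed}, continuity gives $u\in(0,1)$ with $u+\beta_{n-1}=1$. As $\gamma_k=u\sigma_k(1+\gamma_k)$, we have
\[(1-\lambda_k)\gamma_k\le\lambda_k(u+\gamma_k)\le\lambda_k(1-\beta_{k-1}),\]
which is (\ref{cond}). Hence $(1-u)c_n\le b^2G_n(u)$. Moreover, $1-u=\beta_{n-1}\ge u\tau$, so $1/(1-u)\le1+1/\tau$. Now use (\ref{G}).

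(iv) Let $u$ maximize $G_n$ on $[0,4]$. Then $u>0$, all $h_k$ with $k<n$ are positive, and $uG_n'(u)/G_n(u)=1-\beta_{n-1}$. So $\beta_{n-1}\le1$, with equality unless $u=4$. Since $1-\lambda_k\le\lambda_k$ and $\gamma_k\le1-\beta_{k-1}$, condition (\ref{cond}) holds. The left side of the conclusion of Corollary \ref{summed} is at least $c_n$, because either $\beta_{n-1}=1$ or $ua_n=4a_n\ge c_n$. Thus $c_n\le b^2G_n(u)$, and (i) completes the proof.
\end{proof}

Neither (iv) nor the bound $\Gamma_n\le1/(e\tau_n)$ extends to all sequences and all $n$.

\begin{example}\label{ex}
On $\R$, let $Tv:=|v-1/2|-1/2$, $x=b=1$ and $\lambda_0=\lambda_1=1/4$. Then $T0=0$, $x_2=1/2$ and $Tx_2=-1/2$. Since $\tau_2=3/8$, we get $\Gamma_2\ge1>1/(e\tau_2)\ge\max G_2$.
\end{example}

We now express Theorem \ref{main} as a rate of asymptotic regularity.

\begin{corollary}\label{rate}
Assume (\ref{H}), let $\theta$ be as in Theorem \ref{old}, and let $B:=b^2/\eps^2\ge2$. Then $\rho(x_n,Tx_n)\le\eps$ whenever $\tau_n\ge B/e+KB^{2/3}\log B$, and in particular for all
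\[
n>\theta\big(\big\lceil B/e+KB^{2/3}\log B\big\rceil\big).
\]
For non-decreasing steps, $\tau_n\ge B/e+1$ suffices. Conversely, for any steps, if $\tau_n<B/e-1/4$, then some rotation of the plane satisfies (\ref{H}) and has $\rho(x_n,Tx_n)>\eps$.
\end{corollary}
\begin{proof}
Suppose that $\tau_n\ge B/e+KB^{2/3}\log B$ and $c_n>\eps^2$. Then $\tau_n\ge2$, and $\tau_n<B$ by (\ref{vaisman}). Theorem \ref{main}(ii) gives
\[
\tau_n<\frac Be\big(1+K(e/B)^{1/3}\log B\big)\le\frac Be+KB^{2/3}\log B,
\]
a contradiction. The other two claims follow from parts (iii) and (i), using $\tau^2/(1+\tau)\ge\tau-1$.
\end{proof}

Thus, for each constant step $\lambda\in(0,1)$, the optimal number of iterations is
\[\frac{b^2/(e\eps^2)+O(1)}{\lambda(1-\lambda)}.\]
For $\lambda\ge1/2$, maximizing $G_n$ shows that the Hilbert space formula of \cite{Lie,GY} holds in every CAT(0)-space.

\begin{corollary}
If $\lambda_k=\lambda\in[1/2,1)$ for all $k$, then for $n\ge1$,
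\[
\Gamma_n=\begin{cases}
\dfrac{n^n}{\lambda(1-\lambda)(n+1)^{n+1}}&\text{if }4\lambda(1-\lambda)(n+1)\ge1,\\[3mm]
4(2\lambda-1)^{2n}&\text{otherwise.}
\end{cases}
\]
\end{corollary}

For bounded $C$, the heat inequality alone gives a bound that is better than (\ref{BB}) as soon as $\tau_n\ge5$. No completeness or fixed point assumption is needed.

\begin{theorem}\label{diam}
Let $C$ be a convex subset of a CAT(0)-space with finite diameter $d_C$, and let $T:C\to C$ be nonexpansive. For all $x\in C$ and all $(\lambda_k)$ in $[0,1]$,
\[
\rho(x_n,Tx_n)^2\le\frac{d_C^2}{4\tau_n-\sqrt{\pi\tau_n}}\qquad\text{whenever }\tau_n>\pi/16 .
\]
\end{theorem}
\begin{proof}
Apply Lemma \ref{heat} with $F_0^j:=d_C^2$ and $\mu_0^j:=0$ for $j\ge1$. The number $\nu_k^j:=1-\mu_k^j$ is the probability that independent trials with success probabilities $\lambda_0,\dots,\lambda_{k-1}$ have fewer than $j$ successes. It is non-decreasing in $j$ and non-increasing in $k$. Hence $\chi_k(j):=\nu_k^1+\dots+\nu_k^j$ satisfies $\Delta\chi_k\ge0$ and
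\[\chi_{k+1}(j)=\chi_k(j)-\lambda_k\nu_k^j\le\chi_k(j)-\sigma_k\nu_{k+1}^j .\]
Fix $n$, write $\tau=\tau_n$, and put $U_k(j):=E_k(j)+c_n(\chi_k(j)-j^2)$. By (\ref{heateq}) and $c_k\ge c_n$,
\[
U_{k+1}(j)\le U_k(j)+\sigma_k\Delta U_k(j)\qquad(k<n,\ j\ge1).
\]
Also $U_k(0)=0$, $U_n(1)\ge0$, and $U_0(j)=d_C^2-c_nj(j-1)$ for $j\ge1$.

Let $S$ be a sum of $n$ independent random variables indexed by $k<n$, each equal to $1$, $-1$, $0$ with probabilities $\sigma_k$, $\sigma_k$, $1-2\sigma_k$. The recursion above has non-negative coefficients. So $U_n(1)$ is at most the value given by the same recursion with equality, which is computed by odd reflection in $j=0$:
\begin{equation}\label{walk}
0\le U_n(1)\le\sum_{j\ge1}\psi(j)U_0(j),\qquad\psi(j):=\mathbb P(S=j-1)-\mathbb P(S=j+1).
\end{equation}
Put $v:=2\sin(\xi/2)$. The characteristic function $\phi(\xi)=\prod_{k<n}(1-\sigma_kv^2)$ of $S$ lies in $[0,e^{-\tau v^2}]$, and $(1+\cos\xi)\,d\xi=\sqrt{4-v^2}\,dv$. Therefore
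\begin{equation}\label{survive}
\sum_{j\ge1}\psi(j)=\mathbb P(S\in\{0,1\})=\frac1\pi\int_0^\pi(1+\cos\xi)\phi(\xi)\,d\xi\le\frac1{\sqrt{\pi\tau}}.
\end{equation}
Using $|j|=\frac1\pi\int_0^\pi\frac{1-\cos j\xi}{1-\cos\xi}\,d\xi$, we also get
\begin{align*}
\sum_{j\ge1}\psi(j)j(j-1)&=2\mathbb E|S|-\mathbb P(S\ne0)=\frac1\pi\int_0^\pi\frac{1+\cos\xi}{1-\cos\xi}(1-\phi(\xi))\,d\xi\\
&\ge\frac2\pi\int_0^2\sqrt{4-v^2}\;\frac{1-e^{-\tau v^2}}{v^2}\,dv\ge4\sqrt{\tau/\pi}-1 .
\end{align*}
The last step uses
\[
\int_0^\infty\frac{1-e^{-\tau v^2}}{v^2}\,dv=\sqrt{\pi\tau},\qquad
\int_0^\infty\frac{2-\sqrt{\max\{4-v^2,0\}}}{v^2}\,dv=\frac\pi2 .
\]
Now (\ref{walk}) gives $c_n(4\sqrt{\tau/\pi}-1)\le d_C^2/\sqrt{\pi\tau}$, as claimed.
\end{proof}

\begin{remark}\label{hyp}
In an arbitrary hyperbolic space in the sense of \cite{Leu}, the functions $\rho(\cdot,z)$ are convex. The proof of Lemma \ref{heat} then works for unsquared distances, with all terms $\sigma_kc_k$ omitted. Take $F_0^j:=b+\rho(\cdot,y)+j\rho(y,Ty)$, with $y$ as in (\ref{H}). From (\ref{survive}) and $\sum_jj\psi(j)=1$, letting $\rho(y,Ty)\to0$, we get
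\[\rho(x_n,Tx_n)\le2b/\sqrt{\pi\tau_n}.\]
This is in substance the argument of \cite{CSV,FC}. It gives a quadratic rate in the full setting of the main theorem of \cite{Leu}, with no modulus of uniform convexity.
\end{remark}

Two questions are not settled here. First, we have not found the exact value of $\Gamma_n$ for arbitrary steps. Example \ref{ex} shows that it can exceed $\max G_n$, and we do not know whether this can happen when $\tau_n$ is large. Second, Theorem \ref{diam} and rotations of a disc place the best asymptotic constant for $\tau_n\rho(x_n,Tx_n)^2/d_C^2$ between $1/(4e)$ and $1/4$, but do not determine it.

\end{document}
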